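# Anisotropic elliptic equations with supercritical growth in the gradient: existence for arbitrary data and density of solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Dirichlet problems modeled on
$$-\mathcal Qu=\beta(u)H(Du)^q+\frac{\lambda}{H^o(x)^p}|u|^{p-2}u+f,$$
where $\mathcal Q$ is the anisotropic $p$-Laplacian and $0<p-1<q<p<N$. Let $\beta(s)$ behave like $\operatorname{sign}s$ at infinity, so that the gradient term is a source. For $\lambda=0$ we prove that an entropy solution exists for every bounded $f$ if and only if $q\ge N(p-1)/(N-1)$, and that a finite energy solution exists for every bounded $f$ if and only if $q>p-1+p/N$. In these ranges, solutions with finitely many singular points approximate every measurable function. In the first range, entropy solutions exist and are dense for every $\lambda\in\mathbb R$ and every $f\in L^1$. For $\beta\equiv1$ and $\lambda=0$, every bounded strict supersolution is a limit of solutions. The results hold for operators with measurable coefficients.

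## 1. Introduction

This paper concerns the solvability of nonlinear elliptic equations with a superlinear source depending on the gradient, when the data are not small. Let $H$ be a strictly convex norm on $\mathbb R^N$, of class $C^1$ outside the origin, with polar $H^o$, and let
$$\mathcal Qu=\operatorname{div}\big(H(Du)^{p-1}H_\xi(Du)\big),\qquad 1<p<N .$$
The Euclidean norm gives the $p$-Laplacian. Our model is
$$
\begin{cases}
-\mathcal Qu=\beta(u)H(Du)^q+\dfrac{\lambda}{H^o(x)^p}|u|^{p-2}u+f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}\tag{1.1}
$$
with $p-1<q<p$.

Della Pietra and Gavitone [10] solved problems of this type by convex symmetrization. They require that $|\beta|^{1/(q-p+1)}$ be integrable, that $f\in L^m$ with $m>1$, and that $\lambda$ lie below a threshold depending on $m$ and $\beta$. When $\beta$ does not decay and $\lambda=0$, existence is known for small $f$ (see [11] and the references there).

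These restrictions reflect real obstructions. For $\beta\equiv1$, large positive data admit no solution [4, 12]. For $\beta\equiv0$ and $\lambda>0$, there is no a priori estimate with $L^1$ data [8].

Unbounded solutions are also known to be non-unique. For $q=p$, a change of unknown puts them in correspondence with singular measures (Abdellaoui, Dall'Aglio and Peral [3]; Abdel Hamid and Bidaut-Véron [1]). No such transformation is available for $q<p$, and much less is known. Abdellaoui [2] found infinitely many radial solutions in a ball. Aghajani and Cowan [5] constructed positive singular solutions of $-\Delta u=|Du|^q$ in smooth domains. For the Lane–Emden equation, solutions with prescribed singularities were built by gluing in [15].

Our purpose is to decide when smallness of the data is needed, and how large the set of solutions is. We obtain two results, in which the relevant exponents are
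$$q_1=\frac{N(p-1)}{N-1}<q_2=p-1+\frac pN .$$

First, let $\beta(s)$ have the sign of $s$ at infinity, for instance $\beta=\tanh$. Then smallness is needed only when the nonlinearity is *weak*. For $q\ge q_1$, problem (1.1) is solvable for every $\lambda$ and every $f\in L^1$. For $q>q_2$ and $\lambda=0$, it has a solution in $W^{1,p}_0(\Omega)$ for every bounded $f$. Both exponents are optimal, and the solutions are dense among all measurable functions.

Second, let $\beta\equiv1$, $\lambda=0$ and $q\ge q_1$. Then every bounded strict supersolution is a limit of solutions with finitely many singular points. To our knowledge, both results are new even for the Laplacian.

The mechanism is visible on radial solutions. For $q\ge q_1$, the equation $-\mathcal Qu=H(Du)^q$ has singular solutions that carry no Dirac mass, yet act at a distance as point sources of arbitrarily small strength. A fine lattice of such singularities imitates an additional zero-order term, much as small holes do in the work of Cioranescu and Murat [9]. We choose this term to be a strong penalization, and we find the singularities by a fixed point argument. Neither linearization nor uniqueness for (1.1) is used.

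Section 2 collects known tools, and the results are stated in Section 3. Section 4 contains the estimates and the construction. The theorems are proved in Section 5.

## 2. Notation and preliminaries

Throughout, $\Omega\subset\mathbb R^N$ is a bounded Lipschitz domain and $0<p-1<q<p<N$. We write $T_k(s)=\max\{-k,\min\{s,k\}\}$ and $p'=p/(p-1)$, and we denote by $1_E$ the characteristic function of $E$. Set
$$\alpha=\frac{p-q}{q-p+1},\qquad d=\frac q{q-p+1}.$$
Then
$$d=p+\alpha(p-1)=(\alpha+1)q,\qquad q\ge q_1\iff d\le N,\qquad q>q_2\iff d+\alpha<N. \tag{2.1}$$

We fix $\sigma\in(0,p-1)$ so small that
$$\gamma:=(1+\sigma)(p-1)<\gamma_1:=\frac{N(p-1-\sigma)}{N-p},$$
and we put $[z]_E=\big(|E|^{-1}\int_E|z|^\gamma\big)^{1/\gamma}$.

Let $\mathcal Au=-\operatorname{div}a(x,Du)$, where $a$ is a Carathéodory function such that
$$a(x,\xi)\cdot\xi\ge H(\xi)^p,\qquad |a(x,\xi)|\le a_0|\xi|^{p-1}.\tag{2.2}$$
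We also assume that for every $\theta>0$ there is $c_\theta>0$ with
$$\big(a(x,\xi)-a(x,\xi')\big)\cdot(\xi-\xi')\ge c_\theta(|\xi|+|\xi'|)^p\quad\text{if }|\xi-\xi'|\ge\theta(|\xi|+|\xi'|).\tag{2.3}$$
By homogeneity and compactness, $-\mathcal Q$ satisfies these conditions. The operator $\mathcal A$ is a homeomorphism from $W^{1,p}_0(\Omega)$ onto its dual, and $\mathcal A^{-1}$ maps bounded functions to bounded functions.

### 2.1. Entropy solutions

Let $F\in L^1(\Omega)$. A function $u$ with $T_j(u)\in W_0^{1,p}(\Omega)$ for all $j>0$ is an entropy solution of $\mathcal Au=F$ if
$$\int_\Omega a(x,Du)\cdot DT_j(u-\varphi)\le\int_\Omega F\,T_j(u-\varphi)$$
for all $j>0$ and $\varphi\in W_0^{1,p}\cap L^\infty$. Such a solution exists, is unique, and solves the equation in distributions. We take this and the next two facts from [6, Sections 4–6].

**(E1)** If $T_j(z)\in W^{1,p}_0(\Omega)$ and $\int|DT_j(z)|^p\le jM$ for all $j>0$, then
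$$|\{|z|>t\}|\le C(Mt^{1-p})^{\frac N{N-p}},\qquad |\{|Dz|>t\}|\le C(Mt^{1-p})^{\frac N{N-1}} .$$
This applies to $u$, with $M=C\|F\|_1$.

**(E2)** If $F_n$ is bounded in $L^1$, the corresponding solutions satisfy, along a subsequence, $u_n\to u$ and $Du_n\to Du$ a.e. for some $u$. Moreover $[u_n-u]_\Omega\to0$ and $a(x,Du_n)\to a(x,Du)$ in $L^1$. If $F_n\to F$ in $L^1$, then $u$ is the entropy solution with datum $F$.

Approximating $F$ by bounded functions and using Fatou's lemma, one obtains
$$\int S'(u)H(Du)^p\varphi+\int S(u)\,a(x,Du)\cdot D\varphi\le\int F\,S(u)\varphi .\tag{2.4}$$
Here $S$ is bounded, nondecreasing, Lipschitz and piecewise $C^1$, and $0\le\varphi\in C^1(\overline\Omega)$. Either $S(0)=0$, or $\varphi$ has compact support.

### 2.2. Bounded solutions

Bounded weak solutions of $|\mathcal Av|\le K(1+|Dv|^q)$ are continuous. If they belong to $W^{1,p}_0(\Omega)$, they are continuous on $\overline\Omega$ and vanish on $\partial\Omega$ [14, Chapter 4].

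We also need Trudinger's inequalities [17, Theorems 1.2 and 1.3]. Let $z\in W^{1,p}(B_3)$ with $0\le z\le K$, and let $0\le\epsilon\le1$. Then
$$\mathcal Az\ge-K(|Dz|^q+\epsilon^{p-1})\quad\Longrightarrow\quad [z]_{B_1}\le C\big(\inf_{B_1}z+\epsilon\big),\tag{2.5}$$
$$\mathcal Az\le K(|Dz|^q+\epsilon^{p-1})\quad\Longrightarrow\quad \sup_{B_1}z\le C\big([z]_{B_3}+\epsilon\big).\tag{2.6}$$
They follow by applying those theorems to $z+\epsilon$, since $|Dz|^q\le|Dz|^p+|Dz|^{p-1}$. The constant depends on $a$ only through (2.2), which is preserved when the independent and dependent variables are rescaled.

## 3. Statement of the problem and main results

Let $\beta:\mathbb R\to\mathbb R$ be bounded and continuous, and set
$$b(u)=\beta(u)H(Du)^q,\qquad g(u)=\lambda H^o(x)^{-p}|u|^{p-2}u .$$
We study the problem
$$\mathcal Au=b(u)+g(u)+f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\tag{3.1}$$
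We use the conditions
$$\liminf_{s\to+\infty}\beta(s)>0,\tag{3.2}$$
$$\limsup_{s\to-\infty}\beta(s)<0.\tag{3.3}$$
The substitution $u\mapsto-u$ preserves (2.2) and (2.3), and exchanges (3.2) with (3.3).

We call $u$ an *entropy solution* of (3.1) if $b(u),g(u)\in L^1(\Omega)$ and $u$ is the entropy solution with datum $b(u)+g(u)+f$. It is a *weak solution* if moreover $u\in W^{1,p}_0(\Omega)$. The equation then holds against all test functions in $W^{1,p}_0\cap L^\infty$. These are the notions used in [10].

A solution has *finitely many singularities* if it is continuous outside a finite set $\Sigma\subset\Omega$ and $|u(x)|\le C\operatorname{dist}(x,\Sigma)^{-\alpha}$.

**Theorem 3.1.** *Assume (2.2), (2.3), (3.2), (3.3) and $\lambda=0$.*

*(i) Problem (3.1) has an entropy solution for every $f\in L^\infty(\Omega)$ if and only if $q\ge q_1$.*

*(ii) It has a weak solution for every $f\in L^\infty(\Omega)$ if and only if $q>q_2$.*

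*(iii) Let $q\ge q_1$ and $f\in L^\infty(\Omega)$. Every measurable function $\Omega\to\mathbb R$ is the a.e. limit of a sequence of entropy solutions with finitely many singularities. If $q>q_2$, these can be taken to be weak solutions.*

If we do not restrict the singular set, we can allow any Hardy term and any integrable datum.

**Theorem 3.2.** *Assume (2.2), (2.3), (3.2), (3.3) and $q\ge q_1$. For every $\lambda\in\mathbb R$ and $f\in L^1(\Omega)$, every measurable function $\Omega\to\mathbb R$ is the a.e. limit of a sequence of entropy solutions of (3.1).*

The last result concerns nonnegative gradient terms.

**Theorem 3.3.** *Assume (2.2), (2.3), (3.2), $\beta\ge0$, $q\ge q_1$, $\lambda=0$ and $f\in L^\infty(\Omega)$. Let $u\in W^{1,p}_0\cap L^\infty$ satisfy, for some $\delta>0$,*
$$\mathcal Au\ge b(u)+f+\delta(1+|Du|^q)\quad\text{in }\mathcal D'(\Omega).\tag{3.4}$$
*Then $u$ is the a.e. limit of entropy solutions of (3.1) with finitely many singularities. If $q>q_2$, these can be taken to be weak solutions.*

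*If $\mathcal A=-\mathcal Q$, $\beta\equiv1$, $q\ge1$ and $f\le0$, the same holds with $\delta=0$.*

**Remark 3.1.** In Theorem 3.3 the inequality $\mathcal Au\ge b(u)+f$ is the natural constraint. By (E2) and Fatou's lemma, it is satisfied by every limit of solutions $u_n$ with $b(u_n)$ bounded in $L^1$.

**Remark 3.2.** If $f$ is a large positive constant, the solutions of Theorem 3.1 are necessarily unbounded from below; see (4.2). So there is no conflict with nonexistence theorems for positive solutions. By density, the solutions as a whole obey no a priori estimate. The estimates of [10] concern a different regime, since (3.2) excludes the integrability of $|\beta|^{1/(q-p+1)}$.

**Remark 3.3.** We do not claim that the solutions of Theorem 3.2 have finite energy.

## 4. A priori estimates and approximating problems

The first lemma is an averaged form of the potential estimate of Kilpeläinen and Malý [13], and its proof follows their iteration.

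**Lemma 4.1.** *Let $v\in W^{1,p}(B_R)$ be bounded, and suppose that*
$$\mathcal Av\le H(Dv)^p1_{\{|v|<k\}}+\omega,\qquad 0\le\omega\in L^1 .$$
*Put $r_j=2^{-j}R$ for $j\ge0$. Then, for $l\in\mathbb R$ and $0<r\le R$,*
$$[(v-l)_+]_{B_r}\le C[(v-l)_+]_{B_R}+C\sum_{r_j\ge r}\Big(r_j^{p-N}\int_{B_{r_j}}\omega\Big)^{\frac1{p-1}},\tag{4.1}$$
*where $C$ depends only on $k$, $N$, $p$ and (2.2).*

*If instead $v\in W^{1,p}_0(\Omega)\cap L^\infty$ satisfies the inequality in $\Omega$ and $l\ge0$, then (4.1) holds in every ball, with $v$ and $\omega$ extended by zero.*

*Proof.* Let $m_j$ be the $j$-th term of the sum. For a constant $K$ to be chosen, set
$$l_0=l,\qquad Y_j=[(v-l_j)_+]_{B_{r_j}},\qquad y_j=Y_j+m_j,\qquad l_{j+1}=l_j+Ky_j .$$
We claim that $Y_{j+1}\le y_j/2$. We may assume $y_j>0$.

Let $z=1+(v-l_j)_+/y_j$, and let $\zeta$ be a standard cutoff between $B_{r_{j+1}}$ and $B_{r_j}$. Test with $e^{T_k(v)}(1-z^{-\sigma})\zeta^p$. The derivative of the exponential absorbs the gradient term, and Young's inequality gives
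$$\int z^{-1-\sigma}|Dz|^p\zeta^p\le Cr_j^{-p}\int_{B_{r_j}}z^\gamma+Cy_j^{1-p}\int_{B_{r_j}}\omega\le Cr_j^{N-p}.$$
By Sobolev's inequality for $\zeta z^{(p-1-\sigma)/p}$, the mean of $z^{\gamma_1}$ on $B_{r_{j+1}}$ is at most $C$. Since
$$(v-l_{j+1})_+^\gamma\le K^{\gamma-\gamma_1}y_j^\gamma z^{\gamma_1},$$
the claim holds for $K$ large.

Summing the claim over $j<J$, we get $l_J-l+Y_J\le C\big(Y_0+\sum_{j<J}m_j\big)$. Choosing $J$ with $r_{J+1}<r\le r_J$ gives (4.1). ∎

**Lemma 4.2.** *Let $G\subset\Omega$ be open, and let $v\in W^{1,p}(G)$ be bounded, with $(v-l)_+\in W^{1,p}_0(G)$. If $\mathcal Av\le\|\beta\|_\infty H(Dv)^q+K$ in $G$, with $K\ge1$, then*
$$\min\Big\{\sup_Gv-l,\ 1\Big\}\le C\big(K\,|G\cap\{v>l\}|^{p/N}\big)^{\frac1{p-1}} .$$
*The constant $C$ does not depend on $v$, $l$, $K$ or $G$.*

*Proof.* Replacing $l$ by $\max\{l,\sup v-1\}$, we may assume $v\le l+1$. Since $q<p$, we have $\mathcal Av\le H(Dv)^p+CK$. For $j\ge l$, testing with $e^{v-l}(v-j)_+$ gives
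$$\int|D(v-j)_+|^p\le CK\int(v-j)_+ .$$
Stampacchia's $L^\infty$ estimate yields the conclusion. ∎

The next lemma shows that a bounded solution can be large only near its source. Its constants depend neither on $\sup v$ nor on the strength of that source. For the $p$-Laplacian, related bounds are obtained by Bernstein's method [7]. Since our coefficients are only measurable, we use a growth argument instead, in the spirit of the doubling method of [16].

**Lemma 4.3.** *Let $k\ge1$ satisfy $\beta\ge1/k$ on $[k,\infty)$. Let $0<8\rho\le r\le1$, and let balls be centered at the origin. Suppose that $v\in W^{1,p}(B_r)$ is bounded, $v\ge-k$, and*
$$\mathcal Av=b(v)+f+\nu,$$
*where $f,\nu\in L^\infty$, $\nu\ge0$ and $\operatorname{supp}\nu\subset\overline{B_\rho}$. Then*
$$\int(|Dv|^q+\nu)\varphi^d\le C\int(\varphi^d+|D\varphi|^d)\qquad\text{for }0\le\varphi\in C_c^1(B_r).\tag{4.2}$$
*If moreover $|l|\le k$ and $Y:=[(v-l)_+]_{B_r}\le1$, then*
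$$v(x)\le C|x|^{-\alpha}\qquad\text{for }2\rho\le|x|\le3r/4,\tag{4.3}$$
$$v\le l+CY+Cr^{p'}\qquad\text{on }\partial B_{r/2}.\tag{4.4}$$
*The constant $C$ depends only on $N,p,q,k,\|\beta\|_\infty,\|f\|_\infty$ and (2.2).*

*Proof.* Since $v\ge-k$, we have $b(v)+H(Dv)^p1_{\{|v|<k\}}\ge c|Dv|^q-C$ a.e. Testing with $e^{-T_k(v)}\varphi^d$ therefore gives
$$\int(|Dv|^q+\nu)\varphi^d\le C\int\varphi^d+C\int|Dv|^{p-1}\varphi^{d-1}|D\varphi| .$$
The exponent conjugate to $d$ is $q/(p-1)$, so Young's inequality proves (4.2).

Let $\omega=|b(v)|+|f|+\nu$. By (4.2), $\int_{B_t(x)}\omega\le Ct^{N-d}$ whenever $B_{2t}(x)\subset B_r$. Lemma 4.1 and (2.1) then give
$$[v_+]_{B_t(x)}\le C_0t^{-\alpha}\qquad\text{for }|x|\le7r/8,\quad t\le r/16 .\tag{4.5}$$
Fix $A$ with $C_0A^{-\alpha}=2^{-1-1/\gamma}$. We claim that there are $S_0\ge k$ and $c_0\in(0,1)$ with the following property. If $S=v(x)\ge S_0$, $t:=AS^{-1/\alpha}\le r/16$ and $B_{3t}(x)\subset B_{7r/8}\setminus\overline{B_\rho}$, then
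$$S':=\sup_{B_{3t}(x)}v\ge(1+c_0)S .\tag{4.6}$$

We may assume $S'\le2S$. The function $z(y)=(S'-v(x+ty))/S$ then satisfies $0\le z\le3$ in $B_3$. By (4.5) and Chebyshev's inequality, $z\ge1/2$ on at least half of $B_1$. Since $S^{q-p+1}t^{p-q}=A^{p-q}$, the hypothesis of (2.5) holds for the rescaled operator, with $\epsilon=1/S$. Hence $c\le z(0)+1/S$, and (4.6) follows for $S_0$ large.

Now let $2\rho\le|x_0|\le3r/4$, and suppose $v(x_0)\ge C_1|x_0|^{-\alpha}$. Iterating (4.6) produces points $x_n$ with
$$v(x_n)\ge(1+c_0)^nv(x_0),\qquad |x_{n+1}-x_n|\le3A\,v(x_n)^{-1/\alpha}.$$
If $C_1$ is large, these radii have sum at most $|x_0|/16$, so the iteration never stops. This contradicts the boundedness of $v$, and proves (4.3).

Finally, let $|x|=r/2$. By (4.3), the function $z(y)=r^\alpha(v(x+ry/12)-l)_+$ is at most $C$ in $B_3$. By (2.1), it satisfies the hypothesis of (2.6) with $\epsilon=r^{\alpha+p'}$. This gives (4.4). ∎

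We now show that finitely many singularities can replace a zero-order term. Fix:

- a datum $f\in L^\infty(\Omega)$;
- a Carathéodory function $\Phi(x,s)$ with $|\Phi|\le\Lambda$;
- bounded measurable functions $\psi^-\le\psi^+$ and a number $\varepsilon\in(0,1]$.

Define the cutoff
$$\chi(x,s)=\Big(1-\varepsilon^{-1}\operatorname{dist}\big(s,[\psi^-(x),\psi^+(x)]\big)\Big)_+ .$$
Let $\mathcal S$ be the set of all $w\in W^{1,p}_0\cap L^\infty$ that solve
$$\mathcal Aw=\chi(x,w)b(w)+f+\Phi(x,w).\tag{4.7}$$
We assume that
$$\psi^-+\varepsilon\le w\le\psi^+-\varepsilon\qquad\text{for every }w\in\mathcal S,\tag{4.8}$$
and that one of the following holds.

**(I)** Condition (3.2) holds, $\beta\ge0$ and $\Phi\ge0$.

**(II)** Conditions (3.2) and (3.3) hold, $\beta(s)\ge0$ for $s\ge\psi^+(x)$, and $\beta(s)\le0$ for $s\le\psi^-(x)$.

**Proposition 4.4.** *Let $q\ge q_1$, and assume (4.8) and either (I) or (II). For every $\eta>0$ there are sequences $v_n\in W^{1,p}_0\cap L^\infty$ and $w_n\in\mathcal S$ such that*
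$$\|\mathcal Av_n-b(v_n)-f\|_1\to0,\tag{4.9}$$
$$\int_\Omega\frac{|v_n-w_n|^{p-1}}{|x|^p}\le\eta,\qquad\|b(v_n)-b(w_n)\|_1\le\|\Phi(x,w_n)\|_1+\eta .\tag{4.10}$$
*Moreover, $v_n$ converges a.e. to an entropy solution of $\mathcal Av=b(v)+f$ with finitely many singularities. This solution belongs to $W^{1,p}_0(\Omega)$ if $q>q_2$.*

*Proof.* It suffices to treat small $\eta$, and to obtain (4.10) with $\eta$ replaced by a quantity that tends to zero with it.

Fix $k\ge1+\|\psi^\pm\|_\infty$ such that $\beta\ge1/k$ on $[k,\infty)$. In case (II), require also that $\beta\le-1/k$ on $(-\infty,-k]$. Below, $C$ is independent of $h$, $\rho$ and $\eta$.

**Step 1: the approximating problems.** Let $Q_i$ be the cubes of the grid $h\mathbb Z^N$ whose closures lie in $\Omega$. Let $x_i$ be their centers, and write $B^i_r=B_r(x_i)$. For $0<\rho<h/32$ put $e_i=|B_\rho^i|^{-1}1_{B^i_\rho}$.

With $\beta_\pm=\max\{\pm\beta,0\}$, define
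$$b^\sharp(v)=(1-\chi(x,v))\big(\beta_+(v)1_{\{v>\psi^+\}}-\beta_-(v)1_{\{v<\psi^-\}}\big)H(Dv)^q .$$
This is a Carathéodory nonlinearity, because $\chi=1$ at $s=\psi^\pm$. To a function $v$ we associate the numbers
$$m_i=\int_{Q_i}\Phi(x,v),\qquad P_i=\int_{B^i_{h/4}}|b^\sharp(v)|,$$
$$\tau_i=\frac{2\Lambda h^N}{\max\{P_i,2\Lambda h^N\}},\qquad t_i=m_i-\tau_i\int_{B^i_{h/4}}b^\sharp(v),$$
and the functions
$$\mu_i=\tau_i\,b^\sharp(v)1_{B^i_{h/4}}+t_ie_i .$$
By construction,
$$\int\mu_i=m_i,\qquad\int|\mu_i|\le5\Lambda h^N.\tag{4.11}$$
We look for $v\in W^{1,p}_0\cap L^\infty$ such that
$$\mathcal Av=\chi(x,v)b(v)+f+\sum_i\mu_i .\tag{4.12}$$

First replace $H(Dv)^q$ everywhere by $\min\{H(Dv)^q,n\}$. The right-hand side becomes a continuous map from $W^{1,p}_0$ to $L^{p'}$, with range bounded in $L^\infty$. Its composition with $\mathcal A^{-1}$ is compact, so Schauder's theorem gives a bounded solution.

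Testing with $T_k(v)$ and using (4.11), we find
$$\int|DT_k(v)|^p\le C\|\mathcal Av\|_1\le C+C\int|DT_k(v)|^q .$$
Since $q<p$, this yields
$$\|\mathcal Av\|_1\le C.\tag{4.13}$$
We also have $|\mathcal Av|\le\|\beta\|_\infty H(Dv)^q+K(h,\rho)$. By (E1), the set $\{|v|>l\}$ has small measure for large $l$, uniformly in $n$. Lemma 4.2, applied to $\pm v$, therefore bounds $\|v\|_\infty$ independently of $n$. The gradients are then bounded in $L^p$.

By (E2) and Vitali's theorem we can let $n\to\infty$. We obtain a solution $v=v_{h,\rho}$ of (4.12), which is continuous and satisfies (4.13).

**Step 2: the limit $h\to0$.** Let $O_h=\Omega\setminus\bigcup_iB^i_{h/3}$. We claim that, if $h$ is small enough, then for every $\rho$ there is $w\in\mathcal S$ such that
$$\sup_{O_h}|v-w|\le\eta,\qquad\operatorname*{osc}_{Q_i}w\le\eta,\qquad[v-w(x_i)]_{Q_i}\le\eta\quad\text{for all }i,\tag{4.14}$$
$$\|\chi(x,v)b(v)-b(w)\|_1+\|\Phi(x,v)-\Phi(x,w)\|_1\le\eta .\tag{4.15}$$
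It suffices to prove this along a subsequence of an arbitrary sequence $(h,\rho)$ with $h\to0$. By (4.13), we may assume that $v$ converges to a function $w$ as in (E2).

We have
$$|\mathcal Av|\le H(Dv)^p1_{\{|v|<k\}}+\omega,\qquad\omega=C+\sum_i|\mu_i| .$$
By (4.11), $\int_{B_r(x)}\omega\le Cr^N$ if $r\ge h/12$. If $x\in O_h$, the same bound holds for all $r>0$. In both cases Lemma 4.1 gives
$$[(\pm v-l)_+]_{B_r(x)}\le C[(\pm v-l)_+]_{B_R(x)}+CR^{p'},\tag{4.16}$$
provided that $r\le R$ and either $B_R(x)\subset\Omega$ or $l\ge0$.

Taking $l=0$ and $R=1$ shows that $w$ is bounded. Since the truncations of $v$ have bounded energy, $w\in W^{1,p}_0(\Omega)$. By Vitali's theorem, $\chi(x,v)b(v)$ and $\Phi(x,v)$ converge in $L^1$ to the corresponding expressions in $w$. By (4.11), $\sum_i\mu_i-\Phi(x,v)\to0$ in distributions.

Hence $w\in\mathcal S$. By (4.8), $\chi(x,w)=1$, and (4.15) follows.

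The extension of $w$ by zero is uniformly continuous. Apply (4.16) with $l=\sup_{B_R(x)}(\pm w)$, which is nonnegative if the ball is not contained in $\Omega$. For fixed $R$, the first term on the right tends to zero uniformly in $x$. For $x\in O_h$ we let $r\to0$, and for $x=x_i$ we take $r=\sqrt N h$. Choosing first $R$ small and then $h$ small gives (4.14).

From now on we fix such an $h\le1$, with $h^{p'}\le\eta$.

**Step 3: the cutoffs are inactive.** Fix $i$ and put $l_i=w(x_i)$.

Suppose first that $t_i\ge0$. Then
$$\mathcal Av\ge-\|\beta\|_\infty H(Dv)^q-\|f\|_\infty\quad\text{in }B^i_{h/2},$$
and $v\ge l_i-2\eta$ in $Q_i\setminus B^i_{h/3}$. Lemma 4.2, applied to $-v$, gives $v\ge l_i-C\eta$ in $Q_i$. By (4.8), $v\ge\psi^-$ there if $\eta$ is small. Thus $b^\sharp(v)=(1-\chi)b(v)\ge0$ in $Q_i$, and
$$t_i+\tau_iP_i=m_i\le\Lambda h^N .$$
If $\tau_i<1$, then $\tau_iP_i=2\Lambda h^N$, which is impossible. So $\tau_i=1$, and
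$$\mathcal Av=b(v)+f+t_ie_i\quad\text{in }B^i_{h/4}.$$
Lemma 4.3 now applies in this ball. By (4.4) and (4.14), $v\le l_i+C\eta$ on $\partial B^i_{h/8}$. Lemma 4.2 in the annulus $B^i_{h/2}\setminus\overline{B^i_{h/8}}$ then gives
$$|v-w|\le C\eta\quad\text{in }Q_i\setminus B^i_{h/8}.\tag{4.17}$$

Suppose next that $t_i<0$. Lemma 4.2 gives $v\le\psi^+$ in $Q_i$. Thus $b^\sharp(v)\le0$ there, and $m_i=t_i-\tau_iP_i<0$. This cannot happen in case (I). In case (II) we apply the preceding argument to $-v$, and obtain again $\tau_i=1$ and (4.17).

For small $\eta$ it follows that $\chi(x,v)=1$ outside the balls $B^i_{h/8}$. We have proved that
$$\mathcal Av=b(v)+f+\sum_it_ie_i\ \text{ in }\Omega,\qquad|t_i|+P_i=|m_i| .\tag{4.18}$$
In particular,
$$\|(1-\chi)b(v)\|_1=\sum_iP_i\le\|\Phi(x,v)\|_1 .$$
Together with (4.15), this gives the second estimate in (4.10).

The origin is a vertex of the grid, so $|x|\ge|x_i|/3$ on $B^i_{h/3}$, and $\sum_ih^N|x_i|^{-p}\le C$. Hence (4.14) gives $\int_\Omega|v-w|^{p-1}|x|^{-p}\le C\eta^{p-1}$. This is the first estimate in (4.10).

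**Step 4: the limit $\rho\to0$.** Keep $h$ fixed. Let $\Sigma=\{x_i\}$ and $v_n=v_{h,\rho_n}$, with $\rho_n\to0$. Let $w_n$ be the corresponding elements of $\mathcal S$. By Step 3, Lemma 4.3 applies in each $B^i_{h/4}$, either to $v_n$ or to $-v_n$.

Since $d\le N$, there are functions $0\le\varphi\in C^1_c(B^i_{h/4})$, equal to $1$ near $x_i$, with arbitrarily small $W^{1,d}$ norm. Hence (4.2) gives
$$t_i\to0,\qquad\lim_{r\to0}\limsup_{n\to\infty}\int_{B^i_r}|Dv_n|^q=0 .\tag{4.19}$$
Together with (4.18), this proves (4.9).

By (4.3) and Step 3, $|v_n|\le C\operatorname{dist}(x,\Sigma)^{-\alpha}$ outside the balls $B^i_{2\rho_n}$. So, by (4.13) and (E1), $Dv_n$ is bounded in $L^p$ outside any neighborhood of $\Sigma$. With (4.19), this shows that $|Dv_n|^q$ is equi-integrable.

By (E2), a subsequence converges to a function $v$, and $\mathcal Av_n\to b(v)+f$ in $L^1$. Thus $v$ is an entropy solution, and $|v|\le C\operatorname{dist}(x,\Sigma)^{-\alpha}$. Away from $\Sigma$ it is a locally bounded weak solution, hence continuous.

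Finally, (4.2) and Fatou's lemma give $\int_{B^i_r}|Dv|^q\le Cr^{N-d}$ for $r\le h/8$. Therefore
$$\int_{B^i_r\setminus B^i_{r/2}}|v|\,|b(v)+f|\le Cr^{N-d-\alpha}.$$
If $q>q_2$, the exponent is positive by (2.1), so $v\,(b(v)+f)\in L^1(\Omega)$. Taking $S=T_j$ and $\varphi=1$ in (2.4), and letting $j\to\infty$, we get $v\in W_0^{1,p}(\Omega)$. ∎

## 5. Proofs of the existence and density theorems

We apply Proposition 4.4 with a term $\Phi$ that forces every solution of (4.7) to be close to a given function.

*Proof of Theorem 3.1.* We start with (iii), which also gives the sufficiency in (i) and (ii). By density, it is enough to approximate a function $u\in W^{1,p}_0\cap L^\infty$.

Choose
$$\Phi(x,s)=\Lambda T_1(u(x)-s),\qquad\psi^\pm=\pm k_0,\qquad\varepsilon=1,\tag{5.1}$$
where $k_0\ge\|u\|_\infty+2$ is so large that (II) holds.

Let $w\in\mathcal S$ and $l=\|u\|_\infty+1$. On $\{w>l\}$, the right-hand side of (4.7) is at most
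$$\|\beta\|_\infty H(Dw)^q+\|f\|_\infty-\Lambda\le H(Dw)^p,$$
provided $\Lambda$ is large. Testing with $e^{2(w-l)_+}-1$ gives $w\le l$. In the same way, $w\ge-l$. This proves (4.8).

Next set
$$\mathcal M=\big(a(x,Dw)-a(x,Du)\big)\cdot D(w-u).$$
Testing (4.7) with $w-u$ gives
$$\int\mathcal M+\Lambda\int(w-u)T_1(w-u)=\int(b(w)+f)(w-u)-\int a(x,Du)\cdot D(w-u).$$
Since $|w|\le l$ and $q<p$, the functions $w$ are bounded in $W^{1,p}_0$ uniformly in $\Lambda$. They converge to $u$ in measure as $\Lambda\to\infty$, hence also weakly. The right-hand side therefore tends to zero, and (2.3) gives
$$\sup_{w\in\mathcal S}\|w-u\|_{W^{1,p}_0}\to0\quad\text{as }\Lambda\to\infty.\tag{5.2}$$
Choose $\Lambda$ large and then $\eta$ small in Proposition 4.4. By (4.10), (5.2) and Fatou's lemma, the resulting solution $v$ makes $\int|v-u|^{p-1}$ as small as we wish. This proves (iii).

We turn to necessity. Let $f$ be a positive constant, and let $u$ be an entropy solution. Assume either that $q<q_1$, or that $q\le q_2$ and $u\in W^{1,p}_0(\Omega)$. We first show that $u\ge0$.

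For $l\ge0$ let $z=(-u-l)_+$. By (2.4),
$$\int|DT_j(z)|^p\le C\int|Dz|^q\,T_j(z)\qquad\text{for all }j>0 .\tag{5.3}$$

If $q<q_1$, put $I(l)=\int|Dz|^q$. By (E1) and (5.3), $I(l)$ is finite and
$$I(l)\le C\,I(l)^{q/(p-1)}.$$

If $q\le q_2$ and $u\in W^{1,p}_0$, put $I(l)=\int|Dz|^p$. In this case $p/(p-q)\le Np/(N-p)$. Letting $j\to\infty$ in (5.3) and using the inequalities of Hölder and Sobolev, we get
$$I(l)\le C\,I(l)^{(q+1)/p}.$$

In both cases the exponent exceeds $1$, so the nonzero values of $I$ are bounded away from zero. Since $I$ is continuous and tends to zero at infinity, $I\equiv0$. Hence $u\ge0$.

Now (2.4), with $S=-e^{-T_k}$, allows us to repeat the proof of (4.2) in $\Omega$, with the constant $f$ in the role of $\nu$. We obtain
$$f\int\varphi^d\le C\int(\varphi^d+|D\varphi|^d)\qquad\text{for }0\le\varphi\in C^1_c(\Omega),$$
with $C$ independent of $f$. This fails for large $f$. ∎

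*Proof of Theorem 3.2.* Let
$$X=\{u\in W^{1,p}_0\cap L^\infty:\ \mathcal Au\in L^1\},\qquad E(u)=\mathcal Au-b(u)-g(u)-f .$$
The set $X$ contains $\mathcal A^{-1}(L^\infty)$, so it is dense in $W^{1,p}_0(\Omega)$.

We claim that for every $u\in X$ and $\delta>0$ there is $v\in X$ such that
$$\|E(v)\|_1+\|g(v)-g(u)\|_1+\|T_1(v-u)\|_1\le\delta,\qquad\|b(v)-b(u)\|_1\le\|E(u)\|_1+\delta.\tag{5.4}$$

Choose $\tilde f\in L^\infty$ with $\|\tilde f-g(u)-f\|_1\le\delta/4$. Consider (4.7) with datum $\tilde f$ and the choices (5.1). For $\Lambda$ large and $w\in\mathcal S$,
$$\mathcal Aw-\mathcal Au+\Lambda T_1(w-u)=b(w)+\tilde f-\mathcal Au .$$
Test with $T_j(w-u)/j$ and let $j\to0$. By monotonicity,
$$\|\Phi(x,w)\|_1\le\|E(u)\|_1+\|b(w)-b(u)\|_1+\delta/4 .$$
By (5.2) and the uniform bound on $w$, both $\|b(w)-b(u)\|_1$ and $\int|w-u|^{p-1}|x|^{-p}$ tend to zero as $\Lambda\to\infty$, uniformly over $\mathcal S$.

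Take $\Lambda$ large, then $\eta$ small, and finally $v=v_n$ from Proposition 4.4 with $n$ large. By (4.10), the second inequality in (5.4) holds, and $\int|v-u|^{p-1}|x|^{-p}$ is as small as we wish. The same is then true of $\|g(v)-g(u)\|_1$ and $\|T_1(v-u)\|_1$. Lastly,
$$\|E(v)\|_1\le\|\mathcal Av-b(v)-\tilde f\|_1+\|g(v)-g(u)\|_1+\delta/4,$$
so (4.9) completes the proof of (5.4).

Start from any $u_0\in X$, and apply (5.4) repeatedly with tolerance $2^{-n}\delta$ at the $n$-th step. This gives a sequence $u_n\in X$ with $E(u_n)\to0$ in $L^1$, and with $b(u_n)$ and $g(u_n)$ Cauchy in $L^1$. Hence $\mathcal Au_n$ converges in $L^1$.

By (E2), a subsequence of $u_n$ converges a.e., together with its gradients, to an entropy solution $u$ of (3.1). It satisfies $\|T_1(u-u_0)\|_1\le\delta$. Since $X$ is dense for convergence in measure, the theorem follows. ∎

*Proof of Theorem 3.3.* Choose
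$$\Phi(x,s)=\Lambda T_1\big((u(x)-s)_+\big),\qquad\psi^+=u+\varepsilon,\qquad\psi^-=-\|u\|_\infty-2 .$$
Then (I) holds. As before, every $w\in\mathcal S$ satisfies $w\ge-\|u\|_\infty-1$ if $\Lambda$ is large.

It remains to prove that $w\le u$, for some small $\varepsilon$ independent of $\Lambda$. Indeed, (4.8) then holds and $\Phi(x,w)=\Lambda T_1(u-w)$. So (5.2) holds too, and we conclude by Proposition 4.4 as in Theorem 3.1.

Let $z=T_{2\varepsilon}((w-u)_+)$ and $G=\{0<w-u<2\varepsilon\}$. Where $w>u$ we have $\Phi=0$, and where $w\ge u+2\varepsilon$ we have $\chi=0$. Subtract (3.4) from (4.7) and test with $z$. Since $b\ge0$,
$$\int_G\mathcal M\le\int_Gz\big(b(w)-b(u)-\delta(1+|Du|^q)\big).\tag{5.5}$$

Split $G$ according to whether $|Dw-Du|<\theta(|Dw|+|Du|)$ or not. On the first part the bracket in (5.5) is negative if $\theta$ and $\varepsilon$ are small, by the continuity of $\beta$. On the second part, Young's inequality and (2.3) bound it by $C\mathcal M$, with $C$ independent of $\varepsilon$. Hence
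$$\int_G\mathcal M\le2C\varepsilon\int_G\mathcal M .$$
For small $\varepsilon$ this gives $Dz=0$, so $w\le u$.

For the last assertion, let $-\mathcal Qu\ge H(Du)^q+f$ with $f\le0$. Replacing $u$ by $\vartheta u$, with $\vartheta<1$ close to $1$, we may assume by homogeneity that
$$-\mathcal Qu\ge(1+\delta)H(Du)^q+f\qquad\text{for some }\delta>0 .$$
The same splitting of $G$ gives
$$H(Dw)^q-(1+\delta)H(Du)^q\le C\mathcal M^{q/p}-c|Dz|^q\quad\text{in }G .$$
Testing with $z$ and applying Young's inequality, we obtain
$$\int_G\mathcal M+c\int z|Dz|^q\le\int_G\mathcal M+C\int z^{p/(p-q)} .$$
Since $q\ge1$, Poincaré's inequality for $z^{1+1/q}$ yields
$$\int z^{q+1}\le C\int z^{p/(p-q)} .$$
Now $p/(p-q)>q+1$, because $q>p-1$, and $0\le z\le2\varepsilon$. Thus $z=0$ for small $\varepsilon$, and again $w\le u$. ∎
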